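\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Waring's problem over diagonal forms]{Waring's problem over diagonal forms in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k$, we show that the number of $k$-th powers of sums of $t$ positive $l$-th powers needed to represent every large integer has order of magnitude $1+l/t$, uniformly in $l$ and $t$. It is therefore bounded independently of $l$ precisely when $t\gg l$. We also obtain a bound that is polynomial in $k$ and $l/t$.
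\end{abstract}
\maketitle

\section{Introduction}
Waring's problem concerns the representation of large integers $n$ in the form
\begin{equation}\label{rep}
n=y_1^k+\dots+y_s^k .
\end{equation}
Given $\mathcal{A}\subset\NN$, let $G_{\mathcal{A}}(k)$ be the least $s$ such that (\ref{rep}) is soluble with $y_i\in\mathcal{A}$ for every large $n$, and write $G(k)=G_{\NN}(k)$. We are interested in the sets
$$\cT_t=\{T(\bx):\bx\in\NN^t\},\qquad\text{where}\quad T(\bx)=x_1^l+\dots+x_t^l,$$
and in how $G_{\cT_t}(k)$ depends on the degree $l$ and the number of variables $t$.

This question was raised by Pliego \cite{Pl1}. For $C:\NN\to\NN$ and $t=C(k)l$, put $P_C(k)=\sup_{l\ge2}G_{\cT_t}(k)$. Let $R_C(k)$ be the least number of unrestricted $k$-th powers that must be added to the right side of (\ref{rep}) for a single value of $s$ to suffice for all $l$. Conjecture 1 of \cite{Pl1} asserts that $P_C(k)<\infty$, or equivalently $R_C(k)=0$, for some $C$. Theorem 1.1 of that paper states that if $k\ge 2$ and
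$$C(k)\ge\max\big(4,\tfrac12\log(k(k+1))+\tfrac32\big),$$
then $R_C(k)\le4$, with $s\le k^2+O(k)$, and that $R_C(2)\le2$.

Chow and Dietmann \cite{CD} have recently proved that $G(k)\ll k$, improving on the bound $k(\log k+O(1))$ of Br\"udern and Wooley \cite{BW}. Explicit versions are due to Davidson \cite{Da} and Wooley \cite{Wo}. This work divides the problem into two regimes.

$(i)$ If $t/l$ exceeds a suitable absolute constant, then $\cT_t$ contains all large integers and $G_{\cT_t}(k)\ll k$. Pliego's conjecture, as stated, is thus a consequence of \cite{CD}.

$(ii)$ For smaller $t$ this argument is not available. When $t<l$ no improvement in the bounds for $G(l)$ can restore it, because $\cT_t$ has at most $N^{t/l}$ elements up to $N$. Taking $x_1=\dots=x_t$ leads from \cite{CD} to a bound of order $kl$ (see (\ref{kl}) below), which is not uniform in $l$.

Our main theorem covers all values of $t$. Throughout we write
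$$D=1+l/t .$$

\begin{thm}\label{thm1}
There is an absolute constant $c$ such that for all $k,l\ge2$ and $t\ge1$ one has
$$\tfrac12kD\le G_{\cT_t}(k)\le c\,k^22^kD .$$
In particular, for each fixed $k$ the order of magnitude of $G_{\cT_t}(k)$ is $1+l/t$.
\end{thm}

The exponential factor comes from differencing. A further argument removes it at the price of a second factor $D$.

\begin{thm}\label{thm2}
There is an absolute constant $c$ such that for all $k,l\ge2$ and $t\ge1$ one has
$$G_{\cT_t}(k)\le c\,k^3D^2\log k .$$
\end{thm}

These theorems determine exactly when a uniform bound exists.

\begin{cor}
Let $k\ge2$, and let $t=t(l)$ be any positive integer-valued function. Then $\sup_{l\ge2}G_{\cT_t}(k)$ is finite if and only if $\inf_{l\ge2}t(l)/l>0$. For every $C:\NN\to\NN$, including $C\equiv1$, one has $R_C(k)=0$ and $P_C(k)\le4ck^3\log k$.
\end{cor}

If a weak dependence on $l$ is tolerated, then classical tools come within a logarithm of the lower bound.

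\begin{thm}\label{thm3}
For all $k,l\ge2$ and $t\ge1$ one has $G_{\cT_t}(k)\le kD\big(6\log(kl)+64\big)+3$.
\end{thm}

We expect the lower bound to be the true order in all three parameters.

\begin{conj}
The ratio $G_{\cT_t}(k)/(kD)$ is bounded by an absolute constant.
\end{conj}

We do not prove this in full. It holds for bounded $k$ by Theorem \ref{thm1}, for bounded $t$ by (\ref{kl}), and in regime $(i)$, where \cite{CD} gives a better dependence on $k$ than our theorems do.

Other work on (\ref{rep}) over sparse sets includes Pliego's study of the case $t=l=3$ in \cite{Pl2,Pl3}, and the general framework of Biggs and Brandes \cite{BB} for sufficiently well-behaved thin sets. The particular difficulty here is that we know little about the distribution of $\cT_t\cap[1,X]$ modulo $q$ once $q$ is much larger than $X^{1/l}$.

The plan is to show that a small number of $k$-th powers of elements of $\cT_t$ represent $N^{1-\eps}$ integers up to $N$, and then to apply the circle method. As in \cite{Pl1}, we exploit the relation $\cT_{a+b}=\cT_a+\cT_b$. In Section \ref{sec2} we turn the mean value theorem of \cite{CD} into an estimate for a multilinear exponential sum. Section \ref{sec3} shows that $O(kD)$ variables control the singular series, and Theorem \ref{thm1} is proved in Section \ref{sec4}. Section \ref{sec5} contains two applications of diminishing ranges, the first of which gives Theorem \ref{thm3}. In Section \ref{sec6} we treat the problem modulo one arbitrary integer, and in Section \ref{sec7} we prove Theorem \ref{thm2} by reducing to that case.

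We fix $k,l,t$ and put $K=kl$ and $\cB=\{y^k:y\in\cT_t\}$. The set of sums of exactly $s$ elements of $\cB$ is denoted by $s\cB$. Since $t^k\in\cB$, if $s\cB$ contains all large integers then so does $(s+1)\cB$. Statements involving $\eps$ hold for every $\eps>0$. Constants implied by $\ll$ and $O$ may from now on depend on $k,l,t,\eps$, whereas those implied by $\lesssim$ are absolute. We write $e(z)=e^{2\pi iz}$. It is convenient to describe weighted sums by integer-valued random variables. For such a variable $x$ we put $\widehat x(\alpha)=\EE\, e(\alpha x)$ and let $x'$ denote an independent copy. Then $\PP(x=x')=\int_0^1|\widehat x|^2d\alpha$, and by Cauchy's inequality $x$ takes at least $\PP(x=x')^{-1}$ values.

\section{Mean value estimates}\label{sec2}
We use the following form of Weyl's inequality, which is classical for $d=2$ and is \cite[Theorem 5]{Bo2} for $d\ge3$. If $\phi$ is a real polynomial of degree $d$ with leading coefficient $\alpha$, and $|\alpha-a/q|\le q^{-2}$ with $(a,q)=1$, then
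\begin{equation}\label{weyl}
\sum_{1\le x\le P}e(\phi(x))\ll_{d,\eps} P^{1+\eps}\big(q^{-1}+P^{-1}+qP^{-d}\big)^{1/(d(d-1))}.
\end{equation}

The next lemma is the only recent input that we require. It is due to Chow and Dietmann, apart from a small loss that was removed by Davidson \cite{Da}. We include a version of Davidson's deduction.

\begin{lem}\label{lemCD}
There is an absolute integer $A\ge2$ with the following property. For each $d\ge2$ and all large $P$ there is a set $\mathcal{A}\subset[1,P]\cap\ZZ$ with $|\mathcal{A}|\gg_dP$ and
$$\int_0^1\Big|\sum_{x\in\mathcal{A}}e(\alpha x^d)\Big|^{2Ad}d\alpha\ll_dP^{2Ad-d}.$$
\end{lem}

\begin{proof}
Theorem 1.2 of \cite{CD} provides a set $\mathcal{A}$ with $|\mathcal{A}|\gg_dP$ and an integer $\nu\lesssim d$ such that the above sum $g(\alpha)$ satisfies $\int_0^1|g|^\nu d\alpha\ll_d P^{\nu-d+4/d^2}$. Choose $A\ge2$ so that $w=2Ad\ge\nu+6$, and let $g_0$ be the corresponding sum over all $1\le x\le P$. By considering the underlying equations we have
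$$I=\int_0^1|g|^wd\alpha\le\int_0^1|g_0|^6|g|^{w-6}d\alpha .$$
Let $\mathfrak{N}$ be the set of $\alpha$ with $|q\alpha-a|\le P^{1-d}/(2d)$ for some coprime $a,q$ with $q\le P$. Outside $\mathfrak{N}$ we have $g_0\ll P^{1-1/d^2}$ by (\ref{weyl}). On $\mathfrak{N}$, Theorems 4.1 and 4.2 of \cite{Va} give $g_0\ll P(q+P^d|q\alpha-a|)^{-1/d}+P^{1/2+\eps}$, so that $\int_{\mathfrak{N}}|g_0|^wd\alpha\ll P^{w-d}$. H\"older's inequality now yields $I\ll P^{w-d}+(P^{w-d})^{6/w}I^{1-6/w}$, whence $I\ll P^{w-d}$.
\end{proof}

Let $r\ge2$ be an integer depending only on $k,l,t$, and let $X$ be large. We call a random variable $u$ \emph{flat} if $1\le u\le X$ and
$$\int_0^1|\widehat u(\alpha)|^{2r}d\alpha\ll X^{-1}.$$
We call $h$ \emph{diffuse} if $|h|\le X$ and
$$\PP(q\mid h)\ll q^{-1/r},\qquad\PP(|h|\le H)\ll(H/X)^{1/r}\qquad(1\le q,H\le X).$$
If $mr\ge Al$, then there is a flat variable with values in $\cT_m$. Indeed, apply Lemma \ref{lemCD} with $d=l$ and $P=(X/m)^{1/l}$, and add the $l$-th powers of $m$ independent uniformly chosen elements of $\mathcal{A}$.

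Suppose that $u$ is flat, and let $\Xi$ be the sum of $r$ independent copies of $u-u'$. Then $|\Xi|\le rX$, and $\Xi$ takes each value with probability $O(1/X)$. Hence for $q\le X$ and all $b$ one has
\begin{equation}\label{flat}
\PP(\Xi\equiv b\bmod q)\ll q^{-1},\qquad\sum_{a=1}^q|\widehat u(a/q)|^{2r}=q\,\PP(q\mid\Xi)\ll1 .
\end{equation}
Since $\PP(q\mid u-u')^r\le\PP(q\mid\Xi)$ and $\PP(|u-u'|\le H)^r\le\PP(|\Xi|\le rH)$, the variable $u-u'$ is diffuse.

\begin{prop}\label{propW}
Let $u$ be flat and let $h_1,\dots,h_{j}$ be independent and diffuse, where $0\le j<k$. Put $W_j(\alpha)=\EE\,|\widehat u(\alpha h_1\cdots h_j)|^2$. Then
\begin{equation}\label{Wmean}
\int_0^1W_j(\alpha)^{(j+1)r}d\alpha\ll X^{\eps-j-1}.
\end{equation}
If moreover $j\ge1$ and $h_1$ has the distribution of $u-u'$, then
\begin{equation}\label{Wpoint}
W_j(a/q)\ll X^\eps q^{-1/r^2}\qquad(q\le X,\ (a,q)=1).
\end{equation}
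\end{prop}

\begin{proof}
We first show that for $q\le X$ and all real $\beta$ one has
\begin{equation}\label{Wmod}
\sum_{a=1}^qW_j(\beta+a/q)^r\ll X^\eps .
\end{equation}
The Fourier coefficients of $W_j$ are non-negative, so the sum is largest at $\beta=0$. For $g\mid q$, let $p_g$ be the probability that $(h_1\cdots h_j,q)=g$. On this event $g=g_1\cdots g_j$ with $g_i\mid h_i$, and so $p_g\ll X^\eps g^{-1/r}$. Also, if $(m,q)=g$ then $\sum_{a=1}^q|\widehat u(am/q)|^{2r}\ll g$ by (\ref{flat}). We split the expectation according to $g$, and apply H\"older's inequality to the sum over $g$ and to each conditional expectation. This bounds the sum in (\ref{Wmod}) by $O(X^\eps\sum_{g\mid q}p_g^{\,r}g)$, as required.

We prove (\ref{Wmean}) by induction, the case $j=0$ being the flatness of $u$. For $j\ge1$ we have $W_j(\alpha)=\EE\,W_{j-1}(\alpha h_j)$. The event $h_j=0$ has probability $O(X^{-1/r})$. The other values of $h_j$ fall into $O(\log X)$ ranges $H/2<|h_j|\le H$ with $1\le H\le X$, of probabilities $O((H/X)^{1/r})$. Writing $\EE_H$ for the expectation conditional on such a range, we find by H\"older's inequality that
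$$W_j(\alpha)^{jr}\ll X^\eps\Big(X^{-j}+\sum_H\frac HX\,\EE_HW_{j-1}(\alpha h_j)^{jr}\Big).$$
Multiply by $W_j(\alpha)^r$ and integrate. Integrating (\ref{Wmod}) over $\beta$ with $q=\lfloor X\rfloor$ gives $\int_0^1W_j^rd\alpha\ll X^{\eps-1}$, which deals with the first term. For $0<|h|\le X$ the function $W_{j-1}(\alpha h)$ has period $1/|h|$. Hence (\ref{Wmod}) with $q=|h|$ and the inductive hypothesis give
$$\int_0^1W_{j-1}(\alpha h)^{jr}W_j(\alpha)^rd\alpha\ll\frac{X^\eps}{|h|}\int_0^1W_{j-1}(\alpha h)^{jr}d\alpha\ll\frac{X^{2\eps-j}}{|h|}.$$
This proves (\ref{Wmean}).

Finally, suppose that $h_1$ is distributed as $u-u'$. Then
$$W_1(a/q)^r\le\EE\,|\widehat u(ah_1/q)|^{2r}=\EE\,e(ah_1\Xi/q)=\EE\,|\widehat u(a\Xi/q)|^2,$$
where $\Xi$ is independent of $h_1$. Raising to the $r$-th power again and using (\ref{flat}), we obtain
$$W_1(a/q)^{r^2}\le\EE\,|\widehat u(a\Xi/q)|^{2r}\ll q^{-1}\sum_{b=1}^q|\widehat u(ab/q)|^{2r}\ll q^{-1}.$$
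In general $W_j(a/q)=\EE\,W_1(ah_2\cdots h_j/q)$. Splitting according to $g=(h_2\cdots h_j,q)$ bounds this by $O(X^\eps\sum_{g\mid q}g^{-1/r}(q/g)^{-1/r^2})$, and (\ref{Wpoint}) follows.
\end{proof}

\begin{prop}\label{propF}
Suppose that $t\ge k$, and put $r_0=\lceil2AkD\rceil$ and $\rho=2^{-k}r_0^{-2}$. For all large $X$ there is a random variable $y\in\cT_t$ with $y\ll X$ such that $F(\alpha)=\EE\,e(\alpha y^k)$ satisfies
$$\int_0^1|F(\alpha)|^{2^kkr_0}d\alpha\ll X^{\eps-k},\qquad F(a/q)\ll X^\eps q^{-\rho}\quad(q\le X,\ (a,q)=1).$$
\end{prop}

\begin{proof}
Put $m=\lfloor t/k\rfloor$. Then $m\ge t/(2k)$, so $mr_0\ge Al$ and there is a variable $u\in\cT_m$ that is flat with $r=r_0$. Let $u_1,\dots,u_k$ be independent copies of $u$, and put $y=u_1+\dots+u_k+(t-km)\in\cT_t$. Applying Cauchy's inequality once for each $u_i$, we obtain
$$|F(\alpha)|^{2^k}\le\EE\,e\big(k!\,\alpha(u_1-u_1')\cdots(u_k-u_k')\big)=W_{k-1}(k!\,\alpha),$$
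where $h_i=u_i-u_i'$. Both estimates now follow from Proposition \ref{propW}.
\end{proof}

\section{Singular series}\label{sec3}
In this section and the next we take $s=\lceil64kD\rceil$. Define
$$S(q,a)=q^{-t}\sum_{\bx\bmod q}e\big(aT(\bx)^k/q\big),\qquad\mathfrak{S}(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^qS(q,a)^se(-an/q).$$

\begin{lem}\label{lemS}
When $(a,q)=1$ one has $S(q,a)\ll q^{\eps-1/(kD)}$.
\end{lem}

\begin{proof}
By multiplicativity it suffices to prove that $S(p^h,a)\ll hp^{-h/(kD)}$ for every prime $p$ and $h\ge1$. For $h\in\ZZ$, let $S^*(h)$ be the integral of $e(aT(\bx)^kp^{-h})$ over $\ZZ_p^t\setminus p\ZZ_p^t$. Sorting the vectors $\bx$ by the power of $p$ dividing them, we have
$$S(p^h,a)=\sum_{j\ge0}p^{-jt}S^*(h-jK).$$
We claim that $S^*(h)\ll p^{-h/k}$ for $h\ge1$. Since $|S^*(h)|\le1$ always and $t\ge K/(kD)$, the claim gives
$$S(p^h,a)\ll\sum_{0\le jK<h}p^{-jt-(h-jK)/k}+\sum_{jK\ge h}p^{-jt}\ll hp^{-h/(kD)}.$$

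To prove the claim, note that some coordinate of $\bx$ is a unit. By Hensel's lemma in that coordinate, the distribution of $T(\bx)$ is a combination of the uniform distributions on the classes modulo $p^\gamma$. Here $\gamma=1$ if $p\nmid K$, and $p^\gamma\ll1$ otherwise. The average of $e(ay^kp^{-h})$ over a non-zero class vanishes for $h\ge h_0$, where $h_0=2$ if $p\nmid K$, and $p^{h_0}\ll1$ otherwise. Over the zero class the average is $O(p^{\gamma-h/k})$ by \cite[Theorem 4.2]{Va}. That class has mass $O(p^{-\gamma})$, because $T$ has at most $lp^{t-1}$ zeros modulo $p$. This proves the claim for $h\ge h_0$. For $h<h_0$ it is trivial when $p\mid K$. When $p\nmid K$, Weil's bound in the variable $x_1$ gives $S^*(1)\ll p^{-1/2}\le p^{-1/k}$.
\end{proof}

\begin{lem}\label{lemlocal}
Every residue class modulo a prime power $p^h$ is a sum of $s-1$ values of $T(\bx)^k$ with $\bx\in\ZZ^t$.
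\end{lem}

\begin{proof}
Let $E\subset\ZZ/p^h\ZZ$ contain $0$ and $1$ and have density $\delta$. Kneser's theorem \cite[Chapter 4]{Na} states that $|jE|\ge j|E+H|-(j-1)|H|$, where $H$ is the stabiliser of the $j$-fold sumset $jE$. If $jE$ is not the whole group then $1\notin H$, so $|E+H|\ge2|H|$. Thus $jE$ has density at least $\min(1,(j+1)\delta/2)$.

The $d$-th power map on the units is at most $2d$-to-one, so the $l$-th powers of units have density at least $1/(4l)$. When $t\ge2$, it follows that the sums of $t-1$ $l$-th powers have density at least $\min(1,t/(8l))\ge1/(8D)$. For each such sum $y$, both $y$ and $y+1$ are values of $T$, and one of them is a unit. The unit values of $T$ therefore have density at least $1/(16D)$, and this is also true when $t=1$. Hence the values of $T^k$, which include $0$ and $1$, have density at least $1/(32kD)$. The lemma follows on taking $j=s-1$.
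\end{proof}

\begin{prop}\label{propS}
The series $\mathfrak{S}(n)$ converges absolutely and uniformly in $n$, and $\mathfrak{S}(n)\gg1$.
\end{prop}

\begin{proof}
Lemma \ref{lemS} gives the convergence, and shows that $\mathfrak{S}(n)=\prod_p\chi_p$, where $\chi_p=1+O(p^{-2})$ is the $p$-adic density of solutions of $T(\bx_1)^k+\dots+T(\bx_s)^k=n$. Let $p^\tau\|K$. By Lemma \ref{lemlocal} this equation has a solution modulo $p^{2\tau+1}$ with $\bx_1=(1,0,\dots,0)$, where the first partial derivative equals $K$. Hensel's lemma then gives $\chi_p\ge p^{-(2\tau+1)(st-1)}$ for all $n$.
\end{proof}

\section{The circle method and proof of the main theorem}\label{sec4}

\begin{prop}\label{propC}
Suppose that $|s_0\cB\cap[1,N]|\gg N^{1-1/K^3}$ for all large $N$. Then $G_{\cT_t}(k)\le2s_0+\lceil64kD\rceil$.
\end{prop}

\begin{proof}
Let $n$ be large, define $P$ by $n=3st^kP^K$, and put
$$f(\alpha)=P^{-t}\sum_{P<x_1,\dots,x_t\le2P}e\big(\alpha T(\bx)^k\big).$$
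Let $b$ be uniformly distributed on $s_0\cB\cap[1,n/4]$. It is enough to show that
\begin{equation}\label{integral}
\int_0^1f(\alpha)^s\,\widehat b(\alpha)^2e(-\alpha n)\,d\alpha>0 .
\end{equation}
Put $Q=P^{1/6}$. Let $\mathfrak{M}$ be the union, modulo $1$, of the arcs $|\alpha-a/q|\le QP^{-K}$ with $1\le a\le q\le Q$ and $(a,q)=1$. If $\alpha\notin\mathfrak{M}$, Dirichlet's theorem supplies a reduced fraction with $|\alpha-a/q|\le q^{-2}$ and $Q<q\le P^K/Q$. The polynomial $T(\bx)^k$ is monic of degree $K$ in $x_1$, so (\ref{weyl}) gives $f(\alpha)\ll Q^{-1/K^2}\ll n^{-1/(6K^3)}$. By hypothesis $\int_0^1|\widehat b|^2d\alpha\ll n^{-1+1/K^3}$. As $s>6$, the minor arcs contribute $o(1/n)$ to (\ref{integral}).

On $\mathfrak{M}$, splitting the variables into classes modulo $q$ gives
$$f(a/q+\beta)=S(q,a)I(P^K\beta)+O(Q^2/P),\qquad I(\beta)=\int_{[1,2]^t}e\big(\beta T(\bx)^k\big)d\bx .$$
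Integration by parts shows that $I(\beta)\ll(1+|\beta|)^{-1}$, and $\mathfrak{M}$ has measure $O(Q^3P^{-K})$. By Proposition \ref{propS} and Fourier inversion we therefore have, uniformly in $m\in\ZZ$,
$$\int_{\mathfrak{M}}f(\alpha)^se(-\alpha m)\,d\alpha=P^{-K}\big(\mathfrak{S}(m)\mathfrak{J}(mP^{-K})+o(1)\big).$$
Here $\mathfrak{J}$ is the density of the sum of $s$ independent copies of $T(\bx)^k$, with $\bx$ uniform on $[1,2]^t$. It is continuous and positive on the interval $(st^k,2^Kst^k)$. The integral is thus $\gg1/n$ for $n/2\le m\le n$. Averaging over $m=n-b-b'$ proves (\ref{integral}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set $\cB$ has at most $\min(N^{1/k},N^{t/K})$ elements up to $N$. Hence $G_{\cT_t}(k)\ge\max(k,K/t)\ge kD/2$.

Next, $\cB$ contains $t^kx^K$ for all $x\in\NN$. By Lemma \ref{lemCD} with $d=K$, Proposition \ref{propC} applies with $s_0=AK$. Consequently, for every $t$ one has
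\begin{equation}\label{kl}
G_{\cT_t}(k)\lesssim kl\le ktD .
\end{equation}
This suffices when $t<k$. When $t\ge k$, put $s_0=2^{k-1}kr_0$ and add $s_0$ independent copies of the variable $y^k$ from Proposition \ref{propF}. The sum is $O(X^k)$ and takes $\gg X^{k-\eps}$ values, all in $s_0\cB$. Since $s_0\lesssim k^22^kD$, Proposition \ref{propC} completes the proof.
\end{proof}

\section{Diminishing ranges and proof of Theorem \ref{thm3}}\label{sec5}
The first lemma is the diminishing ranges construction of Hardy and Littlewood (compare \cite[Chapter 5]{Va}), performed twice.

\begin{lem}\label{lemgap}
{\rm(a)} For each real $Y\ge t$ there is $y\in\cT_t$ with $0\le Y-y\ll Y^{1-1/D}$.

{\rm(b)} Fix $0<\delta<1$ and put $s=\lceil kD\log(1/\delta)\rceil$. If $N$ is large and $N^\delta\le L\le N$, then $s\cB\cap[1,N]$ contains $\gg_\delta N/L$ integers, any two of which differ by at least $L$.
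\end{lem}

\begin{proof}
Put $Y_0=Y$, and for $1\le i\le t$ let $x_i=\lfloor(Y_{i-1}-t+i)^{1/l}\rfloor$ and $Y_i=Y_{i-1}-x_i^l$. Inductively $x_i\ge1$ and $t-i\le Y_i\ll Y_{i-1}^{1-1/l}$. Part (a) follows, because
$$(1-1/l)^t\le e^{-t/l}\le(1+t/l)^{-1}=1-1/D .$$
Applying (a) to $Y^{1/k}$, we find for each $Y\ge t^k$ some $b\in\cB$ with $0\le Y-b\ll Y^{1-1/(kD)}$. We use this $s$ times, reserving $t^k$ for each summand still to be chosen. For each $Y\ge st^k$ this gives $b\in s\cB$ with $0\le Y-b\ll_\delta Y^\delta$. Now let $Y$ run over the numbers $N-jCL\ge N/2$ with $j=0,1,\dots$, where $C$ is a large constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\delta=K^{-3}$ and $L=N^\delta$ in Lemma \ref{lemgap}(b), and apply Proposition \ref{propC} with $s_0=\lceil3kD\log K\rceil$.
\end{proof}

The second lemma provides many solutions of Tarry's problem in sums of $l$-th powers, and will take the place of repeated differencing. Its proof adapts the approach of Vinogradov and Hua \cite{Hu}. Put $t_1=\lfloor t/2\rfloor$ and $t_2=\lceil t/2\rceil$.

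\begin{lem}\label{lemTarry}
Let $k\ge3$. There is an integer $M\lesssim k^2D\log k$ with the following property. For all large $V$ there are a polynomial $\Psi\in\ZZ[u]$ and a set of integers $\cH\subset[1,MV^{k-1}]$ with $|\cH|\gg V^{k-9/8}$, such that for each $h\in\cH$ one has an identity
\begin{equation}\label{tarry}
\sum_{i=1}^M\big(u+v_i(h)\big)^k=\Psi(u)+khu+c(h),
\end{equation}
where $v_i(h)\in\cT_{t_2}\cap[1,V]$ and $c(h)\in\ZZ$.
\end{lem}

\begin{proof}
Put
$$m=k-1,\quad\theta=\frac1{2D},\quad B=\Big\lceil\frac m\theta\log(8m^2)\Big\rceil,\quad M=mB,\quad V_b=V^{(1-\theta/m)^b}.$$
Let $0\le b<B$ and $1\le j\le m$. Since $1+l/t_2\le2D$, Lemma \ref{lemgap}(a) shows that $\cT_{t_2}\cap[(2j-1)V_b/(2m),\,jV_b/m]$ contains $\gg V_b^\theta$ elements spaced at least $V_b^{1-\theta}$ apart. Choose $v_{b,j}$ uniformly among them, independently for all $b$ and $j$. Let $\boldsymbol\sigma_b$ be the vector with coordinates $\sigma_{b,i}=\sum_jv_{b,j}^i$ for $1\le i\le m$.

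For any two choices of the $b$-th block one has
$$\sigma_{b,i}-\sigma_{b,i}'=\sum_{j=1}^m(v_{b,j}-v_{b,j}')\int_0^1i\big(\lambda v_{b,j}+(1-\lambda)v_{b,j}'\big)^{i-1}d\lambda\qquad(1\le i\le m).$$
The determinant of this linear system is $m!$ times an average of Vandermonde determinants, each of which is $\gg V_b^{m(m-1)/2}$. Cramer's rule gives
$$v_{b,j}-v_{b,j}'\ll\max_iV_b^{1-i}|\sigma_{b,i}-\sigma_{b,i}'| .$$
A box with sides $V_b^{i-\theta}$ $(1\le i\le m)$ therefore contains $\boldsymbol\sigma_b$ for only $O(1)$ choices, and so with probability $O(V_b^{-m\theta})$. As $V_{b+1}^i\ge V_b^{i-\theta}$, a box with sides $O(V_{b+1}^i)$ contains $\boldsymbol\sigma_b$ with probability $O\big((V_{b+1}/V_b)^{m(m+1)/2}\big)$.

If $\boldsymbol\sigma=\sum_b\boldsymbol\sigma_b$ is prescribed, then each $\boldsymbol\sigma_b$ lies in a box of the latter kind determined by $\boldsymbol\sigma_0,\dots,\boldsymbol\sigma_{b-1}$. Thus $\boldsymbol\sigma$ takes each value with probability $O\big((V_B/V)^{m(m+1)/2}\big)$. Since $V_B\le V^{1/(8m^2)}$, it takes $\gg V^{m(m+1)/2-1/8}$ values. Its first $m-1$ coordinates take $O(V^{m(m-1)/2})$ values, so we may fix them in such a way that the last coordinate still takes $\gg V^{m-1/8}$ values. Let $\cH$ be the set of these values. The binomial theorem now gives (\ref{tarry}).
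\end{proof}

\section{Distribution modulo a fixed integer}\label{sec6}
Theorem \ref{thm2} follows from Theorem \ref{thm1} if $k=2$ or $D>2^k$, and from (\ref{kl}) if $t<k$. We therefore assume from now on that
$$k\ge3,\qquad t\ge k,\qquad D\le2^k .$$
We take $r=\lceil3AD\rceil$. Then $t_1r\ge Al$, so for all large $X$ there is a flat variable with values in $\cT_{t_1}$. Denote the expression (\ref{tarry}) by $w(u,h)$, and note that $w(u,h)\in M\cB$ whenever $u\in\cT_{t_1}$.

The saving $q^{-\rho}$ in Proposition \ref{propF} has an exponent that is exponentially small in $k$. It is nevertheless sufficient once we have a variable that is uniformly distributed modulo $q$ up to a factor of about $q^{\rho}$. We construct one in $\lesssim k$ steps, each of which halves the exponent of this factor. The step (\ref{halve}) below is a form of Ruzsa's triangle inequality, and is also the elementary two-slice bound in the arithmetic approach to the Kakeya problem (see \cite{Bo1}).

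\begin{prop}\label{propmod}
There is an integer $s_1\lesssim k^3D^2\log k$ with the following property. For each $0<\eta<1$ and $q_0\in\NN$ there is a random variable $z\in s_1\cB$ with
$$z\ll q_0^k,\qquad\PP(z\equiv z'\bmod q_0)\ll_\eta q_0^{\eta-1}.$$
\end{prop}

\begin{proof}
Put $J=\lceil\log_2(1/\rho)\rceil$ and $s_1=2rMJ+1$. Since $D\le2^k$ we have $J\lesssim k$, so $s_1$ has the stated size. We may suppose that $q_0$ is large in terms of $k,l,t,\eta$, as otherwise $z=s_1t^k$ will do. Take
$$X=q_0,\qquad V=X^{\eta/(4k)},\qquad\Lambda=V^{3k}=X^{3\eta/4},$$
and let $\cH$ be given by Lemma \ref{lemTarry}. Let $u_1,\dots,u_{2r}$ be independent copies of a flat variable in $\cT_{t_1}$. Their sum $U$ is at most $2rX$ and takes each value with probability $O(1/X)$. For $h\in\cH$ put $g_h=\sum_{i=1}^{2r}w(u_i,h)$. Then
$$g_{h_1}-g_{h_2}=k(h_1-h_2)U+2r\big(c(h_1)-c(h_2)\big).$$
If $h_1\ne h_2$ and $q\mid q_0$, then $(k(h_1-h_2),q)\ll V^{k-1}$, and so for every $b$ we have
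\begin{equation}\label{diff}
\PP(g_{h_1}-g_{h_2}\equiv b\bmod q)\ll V^{k-1}/q .
\end{equation}
Let $g=g_h$, where $h$ is uniform on $\cH$ and independent of the $u_i$. Write $\Sigma_j$ for the sum of $j$ independent copies of $g$, with $\Sigma_0=0$.

Fix $q\mid q_0$. For $Z\subset\ZZ/q\ZZ$ define
$$Z^*=\big\{b\in\ZZ/q\ZZ:\ \PP(b+g\in Z)\ge2/|\cH|\big\}.$$
Let $\nu_b$ be the number of $h\in\cH$ with $b+g_h\in Z$, which is a function of $u_1,\dots,u_{2r}$. If $b\in Z^*$ then $\EE\,\nu_b\ge2$, and hence $\EE\,\nu_b(\nu_b-1)\ge2$ by convexity. Summing over all $b$ and using (\ref{diff}), we find that
$$2|Z^*|\le\sum_{h_1\ne h_2}\ \sum_{b_1,b_2\in Z}\PP(g_{h_1}-g_{h_2}\equiv b_1-b_2\bmod q)\ll V^{3k-3}|Z|^2/q .$$
As $V$ is large, it follows that
\begin{equation}\label{halve}
\Lambda|Z^*|/q\le\big(\Lambda|Z|/q\big)^2 .
\end{equation}
The definition of $Z^*$ also gives
\begin{equation}\label{step}
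\PP(\Sigma_j\in Z)\le\PP(\Sigma_{j-1}\in Z^*)+2/|\cH| .
\end{equation}

Now let $Z_q$ be the set of classes $b$ with $\PP(\Sigma_J\equiv b\bmod q)>\Lambda q^{\rho-1}$, so that $\Lambda|Z_q|/q\le q^{-\rho}$. Apply the operation $*$ to $Z_q$ a total of $J$ times. By (\ref{halve}), the resulting set has at most $\Lambda^{-1}q^{1-2^J\rho}<1$ elements, so it is empty. Hence $\PP(\Sigma_J\in Z_q)\le2J/|\cH|$ by (\ref{step}).

The integer $q_0$ has $O(X^\eps)$ divisors, while $|\cH|$ exceeds a fixed positive power of $X$. With probability at least $1/2$, therefore, $\Sigma_J$ avoids $Z_q$ for every $q\mid q_0$. Let $\Sigma$ be the variable $\Sigma_J$ conditioned on this event. Then for every $q\mid q_0$ and every $b$ we have $\PP(\Sigma\equiv b\bmod q)\le2\Lambda q^{\rho-1}$, and consequently
$$\sum_{a=1}^q|\widehat\Sigma(a/q)|^2\le2\Lambda q^\rho .$$
Finally put $z=\Sigma+y^k$, where $y$ is given by Proposition \ref{propF} and is independent of $\Sigma$. Then $z\in s_1\cB$ and $z\ll X^k$, and
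$$q_0\,\PP(z\equiv z'\bmod q_0)=\sum_{q\mid q_0}\sum_{\substack{a=1\\(a,q)=1}}^q|\widehat\Sigma(a/q)F(a/q)|^2\ll\Lambda X^\eps\sum_{q\mid q_0}q^{-\rho}\ll_\eta X^\eta ,$$
as required.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec7}
Let $N$ be large, and apply Lemma \ref{lemTarry} afresh with $V=N^{1/k^2}$. We do not know that $\cH$ is well distributed, so we pass to a progression on which it has no density increment. Among the arithmetic progressions of integers in $[1,MV^{k-1}]$, choose one, $\cP$, that maximises $|\cH\cap\cP|/|\cP|^{1/2}$. Let $X$ be its cardinality and $q_1$ its common difference. Comparison with the whole interval gives
$$X^{1/2}\ge|\cH\cap\cP|X^{-1/2}\gg V^{(k-1)/2-1/8},$$
whence
\begin{equation}\label{sizes}
V^{k-5/4}\ll X\ll V^{k-1},\qquad q_1\ll V^{1/4}.
\end{equation}
Let $h$ be uniform on $\cH\cap\cP$. By maximality, $\PP(h\in\mathcal{Q})\le(|\mathcal{Q}|/X)^{1/2}$ for every progression $\mathcal{Q}\subset\cP$. Put $h_1=(h-h')/q_1$, and let $1\le q,H\le X$. Once $h'$ is fixed, the conditions $q\mid h_1$ and $|h_1|\le H$ confine $h$ to such progressions, of cardinality $O(X/q)$ and $O(H)$ respectively. Since $r\ge2$, the variable $h_1$ is diffuse.

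Let $u\in\cT_{t_1}$ be flat and independent of $h$, and put $w=w(u,h)$ and $q_0=kq_1$. Two applications of Cauchy's inequality remove the terms $\Psi(u)$ and $c(h)$ from (\ref{tarry}), and give
$$|\widehat w(\alpha)|^4\le\EE\,e\big(k\alpha(h-h')(u-u')\big)=W_1(q_0\alpha),$$
in the notation of Proposition \ref{propW}. Let $\Theta$ be the sum of $2r$ independent copies of $h_1(u-u')$. Then $\widehat\Theta=W_1^{2r}$ and $|\Theta|\le2rX^2$. By (\ref{Wmean}), the variable $\Theta$ takes each value with probability $O(X^{\eps-2})$.

Let $z$ be given by Proposition \ref{propmod} for this $q_0$, with $\eta=\eps$ small, and put $L=(2r+1)q_0X^2$. Since $k\ge3$, it follows from (\ref{sizes}) that $z<X^2$ and $N^{1/k}\le L\le N$. By Lemma \ref{lemgap}(b), with $s_2=\lceil kD\log k\rceil$, we may take a variable $b$ that is uniform on $\gg N/L$ elements of $s_2\cB\cap[1,N]$ spaced at least $L$ apart.

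Now consider the sum of independent variables
$$Y=w_1+\dots+w_{4r}+z+b,$$
where the $w_i$ are copies of $w$. It lies in $s_0\cB$, with
$$s_0=4rM+s_1+s_2\lesssim k^3D^2\log k .$$
Moreover $Y\le2N$, because $w\ll X^k\ll N^{1-1/k}$. We have
\begin{align*}
\PP(Y=Y')=\int_0^1|\widehat w|^{8r}|\widehat z|^2|\widehat b|^2d\alpha&\le\int_0^1W_1(q_0\alpha)^{2r}|\widehat z(\alpha)|^2|\widehat b(\alpha)|^2d\alpha\\
&=\PP(q_0\Theta+z-z'+b-b'=0),
\end{align*}
where the variables in the last event are independent. As $|q_0\Theta+z-z'|<L$, this event forces $b=b'$. It then forces $z\equiv z'\pmod{q_0}$, and determines $\Theta$. Therefore
$$\PP(Y=Y')\ll\frac LN\cdot q_0^{\eps-1}\cdot X^{\eps-2}\ll N^{\eps-1}.$$
Thus $s_0\cB$ has $\gg N^{1-\eps}$ elements in $[1,2N]$ for all large $N$, and Theorem \ref{thm2} follows from Proposition \ref{propC}. \qed

\begin{thebibliography}{99}
\bibitem{BB} K. D. Biggs and J. Brandes, \emph{A minimalist version of the circle method and Diophantine problems over thin sets}, arXiv:2304.07891.
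\bibitem{Bo1} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. 9 (1999), 256--282.
\bibitem{Bo2} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. 296 (2017), 30--40.
\bibitem{BW} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers}, J. Reine Angew. Math. 805 (2023), 115--142.
\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.
\bibitem{Da} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.
\bibitem{Hu} L.-K. Hua, \emph{On Tarry's problem}, Quart. J. Math. Oxford 9 (1938), 315--320.
\bibitem{Na} M. B. Nathanson, \emph{Additive number theory: inverse problems and the geometry of sumsets}, Springer, New York, 1996.
\bibitem{Pl1} J. Pliego, \emph{Uniform bounds in Waring's problem over some diagonal forms}, arXiv:2010.14567.
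\bibitem{Pl2} J. Pliego, \emph{On Waring's problem in sums of three cubes}, arXiv:2010.14536.
\bibitem{Pl3} J. Pliego, \emph{On Waring's problem in sums of three cubes for smaller powers}, arXiv:2010.14559.
\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd edition, Cambridge University Press, Cambridge, 1997.
\bibitem{Wo} T. D. Wooley, \emph{Explicit linear bounds in Waring's problem}, preprint, 2026.
\end{thebibliography}
\end{document}
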